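\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\frZ}{\mathfrak{Z}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Regularity of the filtering density]{A short proof of the regularity
of the filtering density for partially observed jump diffusions}
\author{Claude}
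\date{Autonomous unpublished manuscript}

\begin{abstract}
A partially observed jump diffusion, driven by Wiener processes and Poisson
martingale measures, is considered. By a theorem of Germ and Gy\"ongy, the
conditional density of the signal stays in the Sobolev space $W^m_p$ if it
starts there, the coefficients have $m+1$ bounded derivatives and the jumps
are invertible. A short proof of this theorem is given, under weaker
assumptions, which uses neither the filtering equations nor stochastic flows.
Each step of an Euler scheme transports the density by a random change of
variables, and Taylor's formula shows that the discounted $p$-th power of its
Sobolev norm is a supermartingale.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a complete filtered probability space $(\Omega,\cF,(\cF_t)_{t\geq0},P)$ and
a finite interval $[0,T]$ we study a signal $X$ in $\bR^d$ and an observation
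$Y$ in $\bR^{d'}$, such that $Z=(X,Y)$ solves
\begin{equation}\label{system}
\begin{split}
dX_t&=b(t,Z_t)\,dt+\sigma(t,Z_t)\,dW_t+\rho(t,Z_t)\,dV_t\\
&\quad+\int_{\frZ_0}\eta(t,Z_{t-},\frz)\,\tilde N_0(d\frz,dt)
+\int_{\frZ_1}\xi(t,Z_{t-},\frz)\,\tilde N_1(d\frz,dt),\\
dY_t&=B(t,Z_t)\,dt+dV_t+\int_{\frZ_1}\frz\,\tilde N_1(d\frz,dt).
\end{split}
\end{equation}
Here $(W,V)$ is an $\cF_t$-Wiener process in $\bR^{d_1+d'}$, and
$\tilde N_i(d\frz,dt)=N_i(d\frz,dt)-\nu_i(d\frz)dt$ for two independent
$\cF_t$-Poisson random measures $N_0$ and $N_1$. Their characteristic measures
$\nu_0$ and $\nu_1$ are $\sigma$-finite, and live on a separable measurable
space $\frZ_0$ and on $\frZ_1=\bR^{d'}\setminus\{0\}$. The coefficients are
jointly measurable, vector or matrix valued functions, and they may degenerate.

Germ and Gy\"ongy \cite[Theorem 2.1]{GG3} proved that the conditional density
of $X_t$, given the observations up to time $t$, is a weakly cadlag process in
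$W^m_p$, provided it starts in this space, the coefficients have bounded
derivatives in $x$ of orders $1,\dots,m+1$, and the jumps are uniformly
invertible. Our purpose is to prove their theorem by an elementary argument.

For models without jumps, such results go back to Krylov and Rozovskii
\cite{KR} in the non-degenerate case and to Rozovskii \cite{R} in the
degenerate one. Kurtz and Xiong \cite{KX} obtained densities in $L_2$ for
Lipschitz coefficients by Gaussian smoothing. Degenerate equations of Zakai
type with jumps are solved in $L_2$-based Sobolev spaces in \cite{D} and
\cite{LM3}, and in $L_p$-based ones in \cite{GW}. For the model
\eqref{system}, the filtering equations are derived in \cite{GG1}, the case
$m=0$ is settled in \cite{DGG}, and the general case in \cite{GG3}, see also
\cite{G}. We know of no other proof of the theorem. The one in \cite{GG3}
extends the smoothing method of \cite{KX} to the $W^m_p$-norm for even $p$,
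through a series of estimates for $p$-fold integrals. These are applied to
Zakai equations with mollified and truncated coefficients, and the
approximations have to keep the jumps invertible. The argument is completed by
interpolation in $p$, a uniqueness theorem identifying the solution with the
filter, and an It\^o formula in $L_p$.

The work closest to ours in its ideas is the method of stochastic
characteristics, see Kunita \cite[Chapter 6]{K}. There the solution of a
Zakai-type equation is a conditional expectation of the initial datum,
transported by a stochastic flow and multiplied by a weight. Leahy and
Mikulevi\v{c}ius \cite{LM1}, \cite{LM2} developed this method for jump
processes and estimated inverse flows by a change of variables. Related
$L_p$-bounds for the transport of measures by flows with jumps are due to Zhang
\cite{Z}. We borrow both the representation and the change of variables. The
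flow theorem in \cite{LM1}, however, gives a flow that is strictly less regular
than the coefficients, whereas $m$ derivatives of the density involve $m+1$
derivatives of the flow.

We avoid this loss by transporting the density along an Euler scheme. One step
of length $h$ is an explicit map $x\mapsto x+F(x)$ with a weight $e^{G(x)}$,
exactly as smooth as the coefficients, and it is invertible outside an event of
probability $o(h)$. After a change of variables, the $p$-th power of the Sobolev
norm of the transported density depends on $(F,G)$ only pointwise, through the
derivatives of $(DF,G)$ up to order $m$. These have mean and second moment of
order $h$. So by Taylor's formula one step increases the $p$-th power of the
norm, in the mean, by a factor of at most $1+Ch$. This single estimate treats
drift, diffusion and jumps together, for all $m$ and all $p>1$, with no
integration by parts and no smoothing of the coefficients. The remaining
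ingredients are classical: the Kallianpur--Striebel formula \cite{KS} and the
convergence of Euler's method. No result from \cite{GG1}, \cite{DGG} or
\cite{GG3} is used. The solvability and uniqueness results for the Zakai
equation, obtained there along the way, are not needed and are not reproved.

The theorem is stated in Section \ref{sec main}. Section \ref{sec prelim}
introduces the reference measure and a compactness lemma. The one-step estimate
is proved in Section \ref{sec estimates} and applied to the Euler scheme in
Section \ref{sec Euler}. In Section \ref{sec proof} we pass to the limit.

We end with our notation. The $\sigma$-algebra generated by $(Y_s)_{s\leq t}$
and the null sets is $\cF^Y_t$. We write $\mu(\vp)=\int\vp\,d\mu$ and
$(v,\vp)=\int v\vp\,dx$, and sum over repeated indices. Function spaces are over
$\bR^d$, and $C_b$ and $C_0^\infty$ consist of the bounded continuous functions
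and of the compactly supported smooth ones. For integers $m\geq0$ we equip the
Sobolev space $W^m_p$ with the norm
$$
\|v\|=\Big(\int_{\bR^d}|\bD v(x)|^p\,dx\Big)^{1/p},
\qquad \bD v=(D^\alpha v)_{|\alpha|\leq m},
$$
where $|\cdot|$ is the Euclidean norm. For non-integer $s>0$, $W^s_p$ is the
space with norm $|(1-\Delta)^{s/2}v|_{L_p}$. A family of finite measures, or of
elements of $W^m_p$, is weakly cadlag if it is right-continuous and has left
limits in the respective weak topology. For measures this is the topology
induced by $C_b$. The letter $C$ denotes constants that may change from line to
line, and depend only on $m$, $p$, $T$, the dimensions and the data in the
assumptions below, unless stated otherwise.

\section{Formulation of the main result}\label{sec main}

Let $m\geq0$ be an integer, let $K,K_0,K_1,L\geq0$ and $\lambda\in(0,1]$ be
constants, and let $\bar\eta\in L_2(\nu_0)$ and $\bar\xi\in L_2(\nu_1)$ be
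bounded nonnegative functions. The following conditions are required for all
$t\in[0,T]$, $z=(x,y)\in\bR^{d+d'}$, $x'\in\bR^d$ and all marks $\frz$.

\begin{assumption}\label{A1}
(i) As functions of $z$, the coefficients $b$, $B$, $\sigma$ and $\rho$ are
Lipschitz with constant $L$, while $\eta$ and $\xi$ are Lipschitz with constants
$\bar\eta(\frz)$ and $\bar\xi(\frz)$.

(ii) We have $\int_{\frZ_1}|\frz|^2\,\nu_1(d\frz)\leq K_0^2$ and
$$
|B|\leq K,\qquad |b|+|\sigma|+|\rho|\leq K_0+K_1|z|,
$$
$$
|\eta|\leq\bar\eta(\frz)(K_0+K_1|z|),\qquad
|\xi|\leq\bar\xi(\frz)(K_0+K_1|z|).
$$

(iii) $Z_0$ is $\cF_0$-measurable.
\end{assumption}

\begin{assumption}\label{A2}
Both $f=\eta$ and $f=\xi$ satisfy
$$
|x-x'+f(t,x,y,\frz)-f(t,x',y,\frz)|\geq\lambda|x-x'|.
$$
\end{assumption}

\begin{assumption}\label{A3}
The generalised derivatives in $x$ of orders $1,\dots,m+1$ of $b$, $B$,
$\sigma$, $\rho$ and $\rho B$ are functions bounded by $L$. Those of $\eta$ and
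$\xi$ are functions bounded by $L\bar\eta(\frz)$ and $L\bar\xi(\frz)$.
\end{assumption}

Under Assumption \ref{A1} the system \eqref{system} has a unique solution. We
denote by $(P_t)_{t\in[0,T]}$ the weakly cadlag version of the conditional
distributions $P(X_t\in dx\,|\,\cF^Y_t)$. It is constructed in Lemma
\ref{lemma filter}, and by right-continuity it is unique up to
indistinguishability.

\begin{theorem}\label{theorem}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold, and let $p\in(1,\infty)$.
Suppose that $X_0$ has a conditional density $\pi_0$ given $\cF^Y_0$ with
$\E\|\pi_0\|^p<\infty$. Then there is an $\cF^Y_t$-adapted, weakly cadlag
$W^m_p$-valued process $(\pi_t)_{t\in[0,T]}$ such that almost surely
$$
P_t(dx)=\pi_t(x)\,dx\quad\text{for all $t\in[0,T]$.}
$$
If $m\geq1$, then this process is strongly cadlag in $W^s_p$ for every
$s\in[0,m)$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{GG3}. Our Assumption \ref{A1} combines
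Assumptions 2.1 and 2.2 of that paper, Assumption \ref{A2} is the case
$\theta=1$ of its Assumption 2.4(i), and Assumption \ref{A3} follows from its
Assumption 2.5. The following requirements of \cite{GG3} are dropped: $p\geq2$;
the moments of order $r>2$ of $X_0$ and $\nu_1$ when $K_1\neq0$; the
equicontinuity of $D_x\eta$ and $D_x\xi$; the invertibility of
$x\mapsto x+\theta f$ for $\theta<1$; and the condition $K_1=0$ in the last
assertion.
\end{remark}

The hypotheses of Theorem \ref{theorem} are in force from now on.

\section{Preliminaries}\label{sec prelim}

We regard $N_0$ and $N_1$ as a single Poisson random measure $N$ on the disjoint
union $\frZ$ of $\frZ_0$ and $\frZ_1$, with characteristic measure $\nu$. Put
$$
\tilde V_t=V_t+\int_0^tB(s,Z_s)\,ds,\qquad
\ell_t=\int_0^tB(s,Z_s)\,d\tilde V_s-\tfrac12\int_0^t|B(s,Z_s)|^2\,ds .
$$
As $B$ is bounded, $e^{-\ell}$ is a continuous $P$-martingale. So
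$dQ=e^{-\ell_T}dP$ defines a probability measure that is equivalent to $P$ and
agrees with it on $\cF_0$. By Girsanov's theorem \cite[Section III.3]{JS}, under
$Q$ the process $w=(W,\tilde V)$ is an $\cF_t$-Wiener process and $N$ keeps its
compensator. Hence, see \cite[Section II.6]{IW}, under $Q$ the measure $N$ is
again an $\cF_t$-Poisson random measure with characteristic measure $\nu$, and
the increments of $(w,N)$ after time $t$ are independent of $\cF_t$.

In terms of $(w,N)$, the observation and the $\bR^{d+1}$-valued process
$U=(X,\ell)$ satisfy
\begin{align}
Y_t&=Y_0+\tilde V_t+\int_0^t\int_{\frZ_1}\frz\,\tilde N_1(d\frz,ds),\label{eqY}\\
dU_t&=a(t,Z_t)\,dt+g(t,Z_t)\,dw_t
+\int_{\frZ}f(t,Z_{t-},\frz)\,\tilde N(d\frz,dt),\qquad U_0=(X_0,0),\label{eqU}
\end{align}
where
$$
a=\begin{pmatrix}b-\rho B\\-|B|^2/2\end{pmatrix},\quad
g=\begin{pmatrix}\sigma&\rho\\0&B^*\end{pmatrix},\quad
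f=\begin{pmatrix}\eta\\0\end{pmatrix}\text{ on $\frZ_0$},\quad
f=\begin{pmatrix}\xi\\0\end{pmatrix}\text{ on $\frZ_1$}.
$$
Let $\bar f$ equal $\bar\eta$ on $\frZ_0$ and $\bar\xi$ on $\frZ_1$. The function
$a$ is continuous in $z$ and Lipschitz in $x$ with constant $C$, and $g$ and $f$
are Lipschitz in $z$ with constants $C$ and $\bar f(\frz)$. Moreover,
$|a|+|g|\leq C(1+|z|)$ and $|f|\leq C\bar f(\frz)(1+|z|)$. The usual moment
estimate under linear growth therefore gives
\begin{equation}\label{moment}
\E_Q\one_{\{|Z_0|\leq R\}}\sup_{t\leq T}|Z_t|^2<\infty\quad\text{for every $R>0$}.
\end{equation}

The next lemma is the Kallianpur--Striebel formula, with the standard choice of
a version.

\begin{lemma}\label{lemma filter}
There is a weakly cadlag process $(\mu_t)_{t\in[0,T]}$ of finite measures, with
$\inf_t\mu_t(\one)>0$ almost surely, such that for every $t$ and every bounded
Borel function $\vp$, almost surely
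$$
\mu_t(\vp)=\E_Q\big(e^{\ell_t}\vp(X_t)\,\big|\,\cF^Y_T\big),\qquad
P_t(\vp):=\mu_t(\vp)/\mu_t(\one)=\E\big(\vp(X_t)\,\big|\,\cF^Y_t\big).
$$
\end{lemma}

\begin{proof}
Let $\mathbf Q$ be a regular conditional distribution under $Q$, given $\cF^Y_T$,
of the path $U$ in the Skorokhod space. Set
$\mu_t(\vp)=\int e^{l_t}\vp(x_t)\,\mathbf Q(dx,dl)$, where the integral is over
paths $(x,l)$. Since $B$ is bounded, $\E_Q\sup_te^{\ell_t}<\infty$, so
$\sup_te^{l_t}$ is $\mathbf Q$-integrable almost surely. By dominated
convergence $\mu$ is then weakly cadlag, and
$\inf_t\mu_t(\one)\geq\int\inf_te^{l_t}\,d\mathbf Q>0$. By \eqref{eqY} the
increments of $Y$ after time $t$ are $Q$-independent of $\cF_t$. Thus $\cF^Y_T$
can be replaced by $\cF^Y_t$ in the first formula, and the second one is Bayes'
rule, because $dP/dQ=e^{\ell_t}$ on $\cF_t$.
\end{proof}

Both cadlag properties in Theorem \ref{theorem} will come from the following
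deterministic fact.

\begin{lemma}\label{lemma compact}
Let $(\pi^n)$ be a sequence of probability densities, bounded in $W^m_p$, such
that $\pi^n\,dx$ converges weakly to a probability measure. Then the limit has a
density $\pi\in W^m_p$, and $\pi^n\to\pi$ weakly in $W^m_p$. If $m\geq1$, then
$\pi^n\to\pi$ in the norm of $W^s_p$ for every $s\in[0,m)$.
\end{lemma}

\begin{proof}
By reflexivity every subsequence has a weak limit point in $W^m_p$. Testing
against $C_0^\infty$ shows that any such point is the density of the limit
measure. This proves the first assertion.

Let $m\geq1$, and let $k_\varepsilon$ be a smooth probability density supported
in $\{|x|\leq\varepsilon\}$. The probability densities $k_\varepsilon*\pi^n$ are
bounded by $\sup k_\varepsilon$ and converge pointwise to the probability density
$k_\varepsilon*\pi$. They converge in $L_1$ by Scheff\'e's lemma, and hence in
$L_p$. Since $|v-k_\varepsilon*v|_{L_p}\leq\varepsilon\|v\|$ for $v\in W^m_p$,
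we get $\limsup_n|\pi^n-\pi|_{L_p}\leq2\varepsilon\sup_n\|\pi^n\|$ for every
$\varepsilon>0$. So $\pi^n\to\pi$ in $L_p$, and we conclude by the interpolation
inequality $|v|_{W^s_p}\leq C(s)\,|v|_{L_p}^{1-s/m}\|v\|^{s/m}$, see
\cite[Chapter 6]{BL}.
\end{proof}

\section{A Sobolev estimate}\label{sec estimates}

For a continuous map $\Theta=(F,G):\bR^d\to\bR^d\times\bR$ let $J\Theta$ be the
vector of the generalised derivatives
$$
D^\alpha F^i\quad(1\leq|\alpha|\leq m+1,\ 1\leq i\leq d),\qquad
D^\alpha G\quad(0\leq|\alpha|\leq m).
$$
Note that $J\Theta$ is linear in $\Theta$ and does not contain $F$ itself. For
$M\geq1$ we call $\Theta$ \emph{$M$-admissible} if $J\Theta$ is a function with
$|J\Theta|\leq M$ almost everywhere, and the map $\Phi(x)=x+F(x)$ satisfies
$$
|\Phi(x)-\Phi(x')|\geq M^{-1}|x-x'|\quad\text{for all $x,x'\in\bR^d$}.
$$

\begin{lemma}\label{lemma step}
There are a bounded Borel vector field $c$ and a constant $C_0$, depending only
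on $d$, $m$, $p$ and $M$, with the following properties. The function
$$
\Gamma(\zeta,q)=1+c(\zeta)\cdot q+C_0|q|^2
$$
is nonnegative. For $M$-admissible $\Theta$ and nonnegative $v\in W^m_p$, the
image of the measure $e^Gv\,dx$ under $\Phi$ has a density
$\cT_\Theta v\in W^m_p$, and
\begin{equation}\label{step}
\|\cT_\Theta v\|^p\leq
\int_{\bR^d}\Gamma\big(\bD v(x),J\Theta(x)\big)\,|\bD v(x)|^p\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The map $\Phi$ is Lipschitz and injective. Its range is closed by the lower bound
and open by invariance of domain. Thus $\Phi$ is a biLipschitz map of $\bR^d$
onto itself, with $|\det D\Phi|\geq M^{-d}$ almost everywhere. By the change of
variables formula for Lipschitz maps \cite[Section 3.3]{EG}, the image measure
has the density
$$
\cT_\Theta v=\big(e^Gv/|\det D\Phi|\big)\circ\Phi^{-1}.
$$
If $m\geq1$, then $\Phi$ is a $C^1$-diffeomorphism, and for $\psi\in W^1_p$ we
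have $\psi\circ\Phi^{-1}\in W^1_p$ with
$$
D_i(\psi\circ\Phi^{-1})=(A^{ji}D_j\psi)\circ\Phi^{-1},\qquad A=(I+DF)^{-1}.
$$
The entries of $A$ and the factor $e^G/|\det D\Phi|$ belong to $W^m_\infty$,
since they are smooth functions of $(DF,G)\in W^m_\infty$ and the determinant
stays away from zero. So we may apply this rule $m$ times and expand by the
Leibniz and chain rules. For every $m\geq0$ we obtain $\cT_\Theta v\in W^m_p$ and
$$
|\det D\Phi|^{1/p}\,(\bD\cT_\Theta v)\circ\Phi=H(J\Theta)\,\bD v
\quad\text{almost everywhere.}
$$
Here $H=H(q)$ is a matrix-valued function determined by $d$, $m$ and $p$. It is
smooth on the open set $\{q:\det(I+q')\neq0\}$, where $q'$ is the block of $q$
that corresponds to $DF$. Taking $\Theta=0$ and $v$ arbitrary shows that
$H(0)=I$. Changing variables once more, we get
\begin{equation}\label{identity}
\|\cT_\Theta v\|^p=\int_{\bR^d}\big|H(J\Theta(x))\,\bD v(x)\big|^p\,dx .
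\end{equation}

For almost every $x$, the vector $J\Theta(x)$ lies in the compact set
$$
\cK=\{q:|q|\leq M,\ |\det(I+q')|\geq M^{-d}\}.
$$
For unit vectors $\zeta$ put $\Psi(\zeta,q)=|H(q)\zeta|^p$, so that
$\Psi(\zeta,0)=1$. Choose $r>0$ such that for $|q|\leq r$ the matrix $H(q)$ is
defined and $|H(q)\zeta|\geq1/2$ for all unit vectors $\zeta$. On this ball the
first and second derivatives of $\Psi$ in $q$ are bounded, uniformly in $\zeta$.
With $c(\zeta)=D_q\Psi(\zeta,0)$, Taylor's formula gives
$$
\Psi(\zeta,q)\leq1+c(\zeta)\cdot q+C_0|q|^2\quad\text{for $|q|\leq r$}.
$$
As $\Psi$ is bounded for $q\in\cK$, this inequality holds for all $q\in\cK$ once
$C_0$ is increased. We also require $4C_0\geq\sup|c|^2$, which makes $\Gamma$
nonnegative. Extend $c$ by $c(\zeta)=c(\zeta/|\zeta|)$ and $c(0)=0$. Then
$|H(q)\zeta|^p\leq\Gamma(\zeta,q)|\zeta|^p$ for all $\zeta$ and all $q\in\cK$, and
\eqref{step} follows from \eqref{identity}.
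\end{proof}

\section{Euler approximations}\label{sec Euler}

For integers $n\geq1$ let $h=T2^{-n}$ and $t_k=kh$, $0\leq k\leq2^n$, and let
$\bT$ be the set of all these points for all $n$. Since $\nu$ is $\sigma$-finite,
there are measurable sets $\frZ^n\uparrow\frZ$ with $\nu(\frZ^n)\leq n$. For
$k<2^n$ put
$$
g_k(z)=\frac1h\int_{t_k}^{t_{k+1}}g(s,z)\,ds,\qquad
\Delta_kw=w_{t_{k+1}}-w_{t_k},
$$
and define the random map $\Theta_k=(F_k,G_k):\bR^d\to\bR^d\times\bR$ by
\begin{equation}\label{Theta}
\begin{split}
\Theta_k(x)&=\int_{t_k}^{t_{k+1}}a(s,x,Y_{t_k})\,ds+g_k(x,Y_{t_k})\,\Delta_kw\\
&\quad+\int_{t_k}^{t_{k+1}}\int_{\frZ^n}f(s,x,Y_{t_k},\frz)\,
\big(N(d\frz,ds)-\nu(d\frz)ds\big).
\end{split}
\end{equation}
The integral against $N$ is a finite sum, so $\Theta_k$ is defined pathwise and
is continuous in $x$. The Euler scheme $U^n_k=(X^n_k,\ell^n_k)$ for \eqref{eqU} is
\begin{equation}\label{scheme}
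U^n_0=(X_0,0),\qquad U^n_{k+1}=U^n_k+\Theta_k(X^n_k).
\end{equation}
We discard it as soon as one of the events
$$
A_k=\big\{|\Delta_kw|\leq1/n,\ \ N(\frZ^n\times(t_k,t_{k+1}])\leq1\big\}
$$
fails. Accordingly, let $\chi_k$ be the indicator of $A_0\cap\dots\cap A_{k-1}$,
with $\chi_0=1$. The dependence on $n$ is often suppressed.

\begin{lemma}\label{lemma convergence}
Let $t\in\bT$ and $\vp\in C_b$. Then, with $k=t/h$,
$$
\chi_ke^{\ell^n_k}\vp(X^n_k)\to e^{\ell_t}\vp(X_t)
\quad\text{in $L_1(Q)$ as $n\to\infty$}.
$$
\end{lemma}

\begin{proof}
Fix $R>0$ and put $\Omega_R=\{|Z_0|\leq R\}\in\cF_0$ and
$r_k=\E_Q\one_{\Omega_R}|U^n_k-U_{t_k}|^2$. For $s\in(t_j,t_{j+1}]$ write
$\bar Z_s=Z_{t_j}$ and $g^n(s,\cdot)=g_j$. Subtract \eqref{eqU} from
\eqref{scheme}, and use the It\^o isometries and the Lipschitz continuity in $x$
to replace $X^n_j$ by $X_{t_j}$ in the coefficients. This gives
$r_k\leq Ch\sum_{j<k}r_j+C\varepsilon_n$, where
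\begin{multline*}
\varepsilon_n=\E_Q\one_{\Omega_R}\int_0^T\Big(|a(s,\bar Z_s)-a(s,Z_{s-})|^2
+|g^n(s,\bar Z_s)-g(s,Z_{s-})|^2\\
+\int_{\frZ}|\one_{\frZ^n}(\frz)f(s,\bar Z_s,\frz)-f(s,Z_{s-},\frz)|^2\,
\nu(d\frz)\Big)\,ds .
\end{multline*}
As $n\to\infty$ we have $\bar Z_s\to Z_{s-}$. By Lebesgue's differentiation
theorem, for almost every $s$ we have $g^n(s,z)\to g(s,z)$ for all rational $z$.
The convergence is then locally uniform in $z$, because the $g^n$ have a common
Lipschitz constant. Thus $\varepsilon_n\to0$ by \eqref{moment} and dominated
convergence, and $\max_kr_k\to0$ by the discrete Gronwall lemma. Since $R$ is
arbitrary, $U^n_{t/h}\to U_t$ in probability.

Next, Markov's inequality for $|\Delta_kw|^4$ and the Poisson distribution give
$$
Q(\chi_{2^n}=0)\leq2^n\big(Cn^4h^2+(nh)^2\big)\to0 .
$$
So the asserted convergence holds in probability. Finally,
$\ell^n_{k+1}-\ell^n_k\leq\beta_k\cdot(\tilde V_{t_{k+1}}-\tilde V_{t_k})$ with an
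$\cF_{t_k}$-measurable $\beta_k$ such that $|\beta_k|\leq K$. Hence
$\E_Qe^{2\ell^n_k}\leq e^{2K^2T}$, which yields uniform integrability.
\end{proof}

\begin{lemma}\label{lemma increments}
There are constants $M$ and $n_0$ such that for $n\geq n_0$ and $k<2^n$ the map
$\Theta_k$ is $M$-admissible on $A_k$. Moreover, $J\Theta_k$ has a version,
jointly measurable in $(\omega,x)$, such that for every $x$, almost surely
\begin{equation}\label{increments}
\big|\E_Q\big(J\Theta_k(x)\,\big|\,\cF_{t_k}\big)\big|\leq Ch,\qquad
\E_Q\big(|J\Theta_k(x)|^2\,\big|\,\cF_{t_k}\big)\leq Ch .
\end{equation}
\end{lemma}

\begin{proof}
Apply $J$ in the variable $x$ to $a$, to $f$ and to the columns of $g$. By
Assumption \ref{A3} and the boundedness of $B$,
$$
|Ja|+|Jg|\leq C,\qquad |Jf|\leq C\bar f(\frz).
$$
We take jointly measurable versions that satisfy these bounds everywhere, namely
the limits of the mollifications in $x$ where they exist, and zero elsewhere. By
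Fubini's theorem, a version of $J\Theta_k$ is given by \eqref{Theta} with $Ja$,
$Jg$, $Jf$ in place of $a$, $g$, $f$. For fixed $x$ its first term is bounded by
$Ch$. Given $\cF_{t_k}$, the other two have mean zero and second moments at most
$Ch$ and $Ch\int\bar f^2\,d\nu$. This proves \eqref{increments}.

On $A_k$ the integral against $N$ in \eqref{Theta} is either zero or equal to
$f(s,\cdot,Y_{t_k},\frz)$ for a single point $(s,\frz)$. In both cases it is
$M'$-admissible, with a constant $M'$, by Assumption \ref{A2} and the boundedness
of $\bar f$. The sum $\Theta'$ of the remaining terms satisfies
$|J\Theta'|\leq C(h+1/n+nh)$ on $A_k$. This is at most $1/(2M')$ for $n\geq n_0$,
if $n_0$ is large enough, and then the first $d$ components of $\Theta'$ form a
Lipschitz map with constant $1/(2M')$. Hence $\Theta_k$ is $2M'$-admissible on
$A_k$.
\end{proof}

For $n\geq n_0$ we can now define nonnegative functions $v_k=v^n_k\in W^m_p$ by
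$$
v_0=\pi_0,\qquad v_{k+1}=\cT_{\Theta_k}v_k\ \text{ on $A_k$},\qquad
v_{k+1}=0\ \text{ off $A_k$}.
$$

\begin{lemma}\label{lemma density}
For $n\geq n_0$, $k\leq2^n$ and $\vp\in C_0^\infty$, almost surely
\begin{equation}\label{representation}
\E_Q\big(\chi_ke^{\ell^n_k}\vp(X^n_k)\,\big|\,\cF^Y_T\big)
=\E_Q\big((v_k,\vp)\,\big|\,\cF^Y_T\big).
\end{equation}
Moreover, with a constant $C$ independent of $n$,
\begin{equation}\label{maximal}
\E_Q\max_{k\leq2^n}\|v_k\|\leq C\big(\E\|\pi_0\|^p\big)^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $(X^n_k(x),\ell^n_k(x))$ be given by the recursion \eqref{scheme}, with the
same maps $\Theta_k$, but started from $(x,0)$. By induction on $k$, the measure
$v_k\,dx$ is the image of $\chi_ke^{\ell^n_k(x)}\pi_0(x)\,dx$ under
$x\mapsto X^n_k(x)$. Thus
\begin{equation}\label{image}
(v_k,\vp)=\chi_k\int_{\bR^d}e^{\ell^n_k(x)}\vp(X^n_k(x))\,\pi_0(x)\,dx .
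\end{equation}
In particular $(v_k,\vp)$ is $\cF_{t_k}$-measurable. Since $W^m_p$ is separable
and countably many $\vp$ separate its points, $v_k$ is an $\cF_{t_k}$-measurable
random element of $W^m_p$. So $\bD v_k$ has an
$\cF_{t_k}\otimes\mathcal B(\bR^d)$-measurable version.

Let $\cH$ be generated by $Y_0$, $w$, $N$ and the null sets. By \eqref{eqY} we
have $\cF^Y_T\subset\cH$, and the $\Theta_k$ and $\chi_k$ are $\cH$-measurable.
Under $Q$ the pair $(w,N)$ is independent of $\cF_0$, and $Q=P$ on $\cF_0$.
Therefore $\pi_0$ is the conditional density of $X_0$ given $\cH$ under $Q$. As
$U^n_k=(X^n_k(X_0),\ell^n_k(X_0))$, the right-hand side of \eqref{image} equals
$\E_Q(\chi_ke^{\ell^n_k}\vp(X^n_k)\,|\,\cH)$. Conditioning on $\cF^Y_T$ gives
\eqref{representation}.

To prove \eqref{maximal}, note that
$$
\|v_{k+1}\|^p\leq
\int_{\bR^d}\Gamma\big(\bD v_k(x),J\Theta_k(x)\big)\,|\bD v_k(x)|^p\,dx .
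$$
Indeed, on $A_k$ this is \eqref{step}, and off $A_k$ it holds because
$\Gamma\geq0$. For each $x$ the variable $c(\bD v_k(x))$ is bounded and
$\cF_{t_k}$-measurable. So by \eqref{increments} the conditional expectation of
$\Gamma(\bD v_k(x),J\Theta_k(x))$ given $\cF_{t_k}$ is at most $1+Ch$, and by
Tonelli's theorem
$$
\E_Q\big(\|v_{k+1}\|^p\,\big|\,\cF_{t_k}\big)\leq(1+Ch)\|v_k\|^p .
$$
Hence $(1+Ch)^{-k}\|v_k\|^p$ is a nonnegative supermartingale, and its maximal
inequality gives
$$
Q\big(\max_k\|v_k\|>r\big)\leq\min\big(1,\,r^{-p}e^{CT}\E\|\pi_0\|^p\big)
\quad\text{for $r>0$}.
$$
Since $p>1$, integration over $r$ yields \eqref{maximal}.
\end{proof}

\section{Proof of Theorem \ref{theorem}}\label{sec proof}

For $\vp\in C_0^\infty$ let $|\vp|_*=\sup\{|(v,\vp)|:\|v\|\leq1\}$ be its norm in
the dual of $W^m_p$. Choose a countable set
$\cD\subset C_0^\infty\setminus\{0\}$ such that each $\vp\in C_0^\infty$ is a
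uniform limit of elements of $\cD$ supported in a common ball. Such a sequence
converges in $L_{p/(p-1)}$, and hence in the norm $|\cdot|_*$. With $\mu$ from
Lemma \ref{lemma filter} put
$$
S=\sup\big\{|\mu_t(\vp)|/|\vp|_*:t\in\bT,\ \vp\in\cD\big\}.
$$

\textbf{Step I.} We show that $S<\infty$ almost surely. For $t\in\bT$ and
$\vp\in\cD$, Lemmas \ref{lemma filter} and \ref{lemma convergence} and equation
\eqref{representation} give
$$
\mu_t(\vp)=\lim_{n\to\infty}\E_Q\big((v^n_{t/h},\vp)\,\big|\,\cF^Y_T\big)
\quad\text{in $L_1(Q)$}.
$$
The $n$-th term is bounded in absolute value by
$|\vp|_*\,\E_Q(\max_k\|v^n_k\|\,|\,\cF^Y_T)$. So by \eqref{maximal}, for every
finite set $E\subset\bT\times\cD$,
$$
\E_Q\max_{(t,\vp)\in E}\frac{|\mu_t(\vp)|}{|\vp|_*}
\leq\sup_{n\geq n_0}\E_Q\max_k\|v^n_k\|\leq C\big(\E\|\pi_0\|^p\big)^{1/p}.
$$
By monotone convergence $\E_QS<\infty$.

\textbf{Step II.} Fix an $\omega$ for which $S<\infty$, $\mu$ is weakly cadlag
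and $\inf_t\mu_t(\one)>0$. The set $\bT$ is dense and contains $T$, so by
right-continuity and the choice of $\cD$,
$$
|\mu_t(\vp)|\leq S|\vp|_*\quad\text{for all $t\in[0,T]$ and $\vp\in C_0^\infty$}.
$$
By the Hahn--Banach theorem and the reflexivity of $W^m_p$, there is
$u_t\in W^m_p$ with $\|u_t\|\leq S$ and $\mu_t(\vp)=(u_t,\vp)$ for all
$\vp\in C_0^\infty$. Thus $\pi_t=u_t/\mu_t(\one)$ is the density of $P_t$ for
every $t\in[0,T]$, and
$$
\sup_t\|\pi_t\|\leq S\big/\inf_t\mu_t(\one)<\infty .
$$
The probability measures $P_t$ are weakly cadlag, and their left limits are
probability measures. Applying Lemma \ref{lemma compact} along sequences
$s_n\downarrow t$ and $s_n\uparrow t$, we see that $\pi$ is weakly cadlag in
$W^m_p$ and, if $m\geq1$, strongly cadlag in $W^s_p$ for every $s\in[0,m)$.

On the exceptional null set let $\pi_t$ be a fixed probability density from
$C_0^\infty$. Since $(\pi_t,\vp)=P_t(\vp)$ almost surely, and $P_t(\vp)$ is
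$\cF^Y_t$-measurable, $\pi$ is adapted, by the separability argument used after
\eqref{image}. The theorem is proved. \qed

\end{document}
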